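\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\bc}{\mathbb C}
\newcommand{\bb}{\mathbb B}
\newcommand{\bp}{\mathbb P}
\newcommand{\co}{\mathcal O}
\newcommand{\cx}{\mathcal X}
\newcommand{\cf}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\smallskip}

\begin{document}

\title[Planar mappings and proper maps of balls]
{Planar mappings and the degree of proper maps of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify
in all dimensions the smooth maps which send lines to plane curves. Starting
from a lemma of Hrdina and Slov\'ak on planar curves, we also
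show that Sinyukov's three types of almost geodesic mappings are exhaustive
in every dimension $n\ge3$. We then prove two cases of D'Angelo's degree
conjecture: a rational proper map $\bb^2\to\bb^4$ has degree at most five,
and a rational proper map $\bb^3\to\bb^6$ has degree at most two. Both bounds
are attained.
\end{abstract}

\maketitle

By a theorem of M\"obius, a nondegenerate map which sends lines to lines is
projective. The next question is which maps send lines to plane curves.
For maps defined on a plane it was studied by Faran \cite{Fa}, Timorin
\cite{Ti2}, and Petrushchenko and Timorin \cite{PT}. For sources of higher
dimension we know only of work on circles, such as the extensions
\cite{Iz,Ti1} of Khovanskii's theorem \cite{Kh}. On manifolds with
connections the same question leads to Sinyukov's almost geodesic mappings.
He found three types of them \cite{Si}, and Berezovski and Mike\v s proved
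that there are no others in dimensions $n>5$ \cite{BM}.

Faran's motivation was the study of proper maps $\bb^n\to\bb^N$ between
complex balls. D'Angelo conjectured that the degree of such a map, if it is
rational, is at most $2N-3$ for $n=2$ and at most $(N-1)/(n-1)$ for $n\ge3$.
This is known for monomial maps \cite{DKR,LP}, for $(n,N)=(2,3)$ \cite{Fa},
for $(3,5)$ \cite{HJ}, and for $n\ge4$, $N\le 3n-3$ \cite{AHJY}. General
bounds, quadratic in $N$, are given in \cite{Me,DL}. The smallest cases left
for $n=2$ and $n=3$ are $(2,4)$ and $(3,6)$. There the best bounds known to
us are $6$ \cite{Me} and $4$ \cite{HJX}, while the conjecture predicts $5$
and $2$.

We settle both classification problems (Theorems \ref{sin} and \ref{class})
and these two cases of the conjecture (Theorem \ref{balls}). The starting
point for Theorem \ref{sin} is an idea of Hrdina and Slov\'ak \cite{HS}. If the acceleration of a
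curve lies in a hull of its velocity, then Cramer's rule expresses the
coefficients as functions of the velocity. If the hulls of two generic
directions are independent, these functions are linear forms. We follow what
happens when independence fails and the coefficients acquire denominators.
Our other tools are standard. The differentiation of relations along a moving
line comes from the proof of the Grauert--M\"ulich theorem \cite{OSS}.
Wronskian degree bounds go back to \cite{Me,Ti2}, and orthogonal subspaces are
used to study maps of balls in \cite{Fa,GN}.

\section{Motivation and background on planar mappings}

Let $V$ and $W$ be real or complex vector spaces with $\dim V=m+1\ge3$. In the
complex case, smooth means holomorphic. We identify a line in $\bp V$ with the
corresponding two-dimensional subspace of $V$. A map $f$ into $\bp W$ is
described by a lift $F$ with values in $W$. Given a point $x$ and a direction
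$v$, we write $F',F'',\dots$ for the derivatives of $F(x+tv)$ at $t=0$.

\begin{definition}
Let $f:U\to\bp W$ be a smooth map on an open set $U\subset\bp V$. The
{\em hull} $S(\ell)\subset W$ of a line segment $\ell\subset U$ is the linear
span of $F(\ell)$. The map is {\em planar} if all hulls have dimension at most
three.
\end{definition}

We call a polynomial map {\em reduced} if it is homogeneous and its
coordinates have no common factor. Such a map has no zero on a generic complex
line. If the values of $F$ span $W$, we identify each $\alpha\in W^*$ with the
form $\langle\alpha,F\rangle$ on $V$.

\begin{example}\label{ex}
The following maps are planar. The names of the first four are those of
\cite{PT}.
\begin{enumerate}
\item {\em Trivial} maps, whose image lies in a plane.
\item {\em Co-trivial} maps $F(x)=a(x)Lx+b(x)w$, where $L:V\to W$ is linear,
$w\in W$ is fixed, and $a,b$ are smooth functions.
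\item {\em Quadratic} maps, given by forms of degree two.
\item {\em Dual quadratic} maps $\Phi:\bp^2\dashrightarrow\bp^3$. Take a
quadratic map $\bp^{2*}\dashrightarrow\bp^{3*}$. It sends the pencil of lines
through a generic point $x$ to a conic, which we assume to span a plane. This
plane in $\bp^{3*}$ is the point $\Phi(x)$.
\item The {\em Togliatti cubic} $[x_0^3:x_1^3:x_2^3:x_0x_1x_2]$, in any
complex projective coordinates (cf.\ \cite{MMO}). On the line
$\sum\xi_ix_i=0$ we have $\sum\xi_i^3x_i^3=3\xi_0\xi_1\xi_2\,x_0x_1x_2$.
\end{enumerate}
\end{example}

The last map is one of Faran's maps $\bb^2\to\bb^3$. It belongs to none of the
first four classes, so it is missing from the Main Theorem of \cite{PT} as
stated in the arXiv version. We therefore include a proof for $m=2$, without
claiming novelty in that case.

\subsection{Almost geodesic mappings}
Let $\nabla$ and $\bar\nabla=\nabla+P$ be torsion free connections on a
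manifold $M$. The identity map is {\em almost geodesic} if the vectors
$\dot c$, $\bar\nabla_{\dot c}\dot c$,
$\bar\nabla_{\dot c}\bar\nabla_{\dot c}\dot c$ are linearly dependent along
every $\nabla$-geodesic $c$. Equivalently, for all $X\in TM$,
\begin{equation}\label{ag}
X\wedge P(X,X)\wedge C(X)=0,
\end{equation}
where $C(X)=(\nabla_XP)(X,X)+P(X,P(X,X))$. Sinyukov's three types are
\begin{align*}
\pi_1:\quad & C(X)=a(X,X)X+b(X)P(X,X);\\
\pi_2:\quad & P(X,X)=\psi(X)X+\phi(X)JX,\\
& (\nabla_XJ)X+\tfrac12\phi(X)J^2X=\mu(X)X+\nu(X)JX;\\
\pi_3:\quad & P(X,X)=\psi(X)X+a(X,X)\theta,\qquad
\nabla_X\theta=\rho X+\nu(X)\theta.
\end{align*}
Here $a$ is a quadratic form, $b,\psi,\phi,\mu,\nu$ are one-forms, $J$ is an
endomorphism field, $\theta$ is a vector field and $\rho$ is a function.

\subsection{Proper maps of balls}\label{pol}
A rational proper map $f:\bb^n\to\bb^N$ of degree $d$ is given by a reduced
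map $F:\bc^{n+1}\to\bc^{N+1}$ of degree $d$. The balls are the sets of
negative lines for Hermitian forms $(\,,)$ of signatures $(n,1)$ and $(N,1)$,
and $F$ sends null vectors to null vectors. Polarization gives
\begin{equation}\label{orth}
(x,y)=0\quad\Longrightarrow\quad(F(x),F(y))=0 .
\end{equation}
Thus the hull of a line $\ell$ is orthogonal to $F(\ell^\perp)$. When $N$ is
small, this forces the hulls to be small.

\section{Hulls and planar mappings}

We use the lemma of \cite{HS} in the following form, which keeps track of the
denominators.

\begin{lemma}\label{hull}
Let $p_1,\dots,p_k,p$ be polynomial maps with values in $W$. Suppose that
$\Omega=p_1\wedge\dots\wedge p_k\ne0$ and $\Omega\wedge p=0$, and let $h$ be the
greatest common divisor of the coordinates of $\Omega$. Then
$hp=\sum c_ip_i$ with polynomials $c_i$, which are homogeneous if the given
maps are.
\end{lemma}

\begin{proof}
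We have $p=\sum r_ip_i$ with unique rational functions $r_i$. By Cramer's rule,
$r_i\Omega=p_1\wedge\dots\wedge p\wedge\dots\wedge p_k$ is polynomial, where
$p$ stands in the $i$th place. Since the coordinates of $\Omega/h$ are coprime,
$r_ih$ is a polynomial.
\end{proof}

In \cite{HS} the $p_i$ are linear and $p$ is quadratic. If the hulls of two
vectors are independent, then $\Omega$ has no zero on the complex line joining
them. Hence $h=1$ and the $c_i$ are linear forms. For almost geodesic mappings,
the possible degrees of $h$ turn out to be exactly Sinyukov's types.

\begin{theorem}\label{sin}
In dimension $n\ge3$, every almost geodesic mapping is of type $\pi_1$,
$\pi_2$ or $\pi_3$ near each point of a dense open set.
\end{theorem}

\begin{proof}
Let $h$ be the greatest common divisor of the coordinates of
$\Omega=X\wedge P(X,X)$ on a tangent space. On a dense open set, either
$\Omega$ vanishes locally or $\deg h$ is locally constant. In the second case
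$\Omega/h$ spans the solution space of a linear system of constant rank, so
$h$ can be chosen smoothly. All other tensors below solve linear systems with
smooth coefficients. After shrinking the dense open set, these have locally
constant rank too, so it suffices to find the tensors pointwise.

If $\Omega=0$, then Lemma \ref{hull} gives $P(X,X)=\psi(X)X$, and $\pi_1$
holds. If $\deg h=0$, then $\pi_1$ follows from the lemma and \eqref{ag}.

Let $\deg h=1$. The hyperplane $h=0$ has dimension at least two, so on it
$P(X,X)=\psi(X)X$ by the lemma. Hence $P(X,X)=\psi(X)X+h(X)JX$ for some $J$,
and $X\wedge JX=\Omega/h$ has coprime coordinates. Modulo $X$ and $JX$,
$$
C(X)\equiv h(X)\bigl((\nabla_XJ)X+\tfrac12h(X)J^2X\bigr).
$$
Now \eqref{ag} and the lemma give $\pi_2$.

Let $\deg h\ge2$. The bivector $\Omega/h$ has degree at most one, and its
product with $X$ vanishes. As $n\ge3$, exactness of the Koszul complex gives
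$\Omega/h=X\wedge\theta$ with a constant vector $\theta\neq0$. By the lemma,
$P(X,X)=\psi(X)X+h(X)\theta$. Then $C(X)\equiv h(X)\nabla_X\theta$ modulo $X$
and $\theta$. The coordinates of $X\wedge\theta$ are coprime, so \eqref{ag}
and the lemma give $\pi_3$.
\end{proof}

Between projective spaces the planar maps can be listed explicitly.

\begin{theorem}\label{class}
Let $f:U\to\bp W$ be a planar map. Near each point of a dense open subset of
$U$, the map is trivial, co-trivial or quadratic, or it is a linear projection
onto $\bp^2$ followed by a dual quadratic map or a Togliatti cubic. In
particular, a planar map of rank at least three is locally co-trivial or
quadratic on a dense open set.
\end{theorem}

We first reduce the theorem to the following algebraic statement.

\begin{proposition}\label{alg}
Let $F:V\to W$ be a reduced complex polynomial map of degree $d\ge1$ whose
values span $W$.
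\begin{itemize}
\item[(a)] If the generic hulls have dimension two, then $d=1$ or $\dim W=2$.
\item[(b)] Suppose that the generic hulls have dimension three and have no
common nonzero vector. Then $d=2$, or $F=\Phi\circ\pi$, where $\pi:V\to\bc^3$
is linear and $\Phi$ is a dual quadratic map of degree three or a Togliatti
cubic.
\end{itemize}
\end{proposition}

For the reduction, it is enough to find inside any nonempty open set a smaller
one on which $f$ has one of the listed forms. So let $U$ be convex in an affine
chart, and let $f$ be nonconstant.

Suppose that $F\wedge F'\wedge F''\equiv0$. Choose a point $o$ and a direction
with $F\wedge F'\ne0$. The span of $F$ and $F'$ is constant along short
segments from $o$ in nearby directions. So $F(x)$ is a combination of $F(o)$
and $dF_o(x-o)$ on an open set, and $f$ is co-trivial there.

Otherwise, shrink $U$ so that at each point $F\wedge F'\wedge F''\neq0$ for
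some direction. For $o\in U$ put
$$
S_o(x)=\bigl\langle F(o),\ dF_o(x-o),\ d^2F_o(x-o,x-o)\bigr\rangle .
$$
Whenever this space has dimension three, it is the hull of the segment $ox$,
and so it contains $F(x)$. Regard $S_o$ as a vector space over the field of
rational functions of $x$, and let $E=\bigcap_oS_o$. Finitely many $o$ suffice
in this intersection, so $F(x)\in E(x)$ for generic $x$. Moreover, the hull of
a generic segment contains $E(x)$ for all generic points $x$ of that segment.

If $\dim E=3$, then $E(x)=E(y)$ for generic $x,y$, and $f$ is trivial. If
$\dim E=2$, then any two of the projective lines $E(x)$ meet. So either they
lie in one plane and $f$ is trivial, or they contain a common vector $w\neq0$.
In the latter case $E/\langle w\rangle$ is spanned by a reduced polynomial map
whose hulls have dimension at most two. By (a), this map is linear or has its
image in a line. Hence $f$ is co-trivial or trivial.

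If $\dim E=1$, then $f$ is rational and we may complexify it. If its generic
hulls contain a common vector $w\ne0$, we apply (a) modulo $w$ as before. If
they do not, we apply (b). For real $f$, the space of common vectors and the
kernel of $\pi$ are invariant under conjugation, so the conclusions hold over
the reals. This completes the reduction.

From now on all spaces are complex. The proof of the proposition ends with
maps of the plane, and we prepare that case in a form which will also serve in
Section \ref{s3}. When $\dim V=3$, we identify $\Lambda^2V$ with $V^*$.

\begin{definition}
Let $\dim V=3$ and $\dim W=N+1\ge4$. Reduced maps $F:V\to W$ and
$G:V^*\to W^*$ of degrees $d$ and $e$ form a {\em dual pair} if
\begin{itemize}
\item the hull of $F$ on a generic line $\xi=0$ is $G(\xi)^\perp$, and
\item the hull of $G$ on a generic pencil $x^\perp$ is $F(x)^\perp$.
\end{itemize}
\end{definition}

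The definition is symmetric in $F$ and $G$, and it implies that their values
span $W$ and $W^*$.

\begin{lemma}\label{gcd}
In a dual pair, a common factor of $r\le N$ linearly independent forms in $W^*$
has degree at most $\binom{N+1-r}2$. In particular, $d\le\binom N2$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\dots,\alpha_r$ span $R\subset W^*$ and have a common factor $c$
of degree $t$. The multivector
$$
\rho(x)=\sum_i(-1)^i\frac{\langle\alpha_i,F(x)\rangle}{c(x)}\,
\alpha_1\wedge\dots\wedge\widehat{\alpha_i}\wedge\dots\wedge\alpha_r
$$
has degree $d-t$ and represents $R\cap F(x)^\perp$. Fix a generic line
$\ell=\{\xi=0\}$ and a point $o\notin\ell$. For $x\in\ell$, let $G^{(j)}$ be the
$j$th derivative of $G$ at $\xi$ in the direction $x\wedge o$. It has degree
$j$ in $x$ and lies in $F(x)^\perp$.

On a generic pencil $G$ spans $F(x)^\perp$. So its Wronskian modulo
$R\cap F(x)^\perp$ is nonzero, that is,
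$$
0\neq G\wedge G'\wedge\dots\wedge G^{(N-r)}\wedge\rho\in\Lambda^NW^*\cong W .
$$
This polynomial map on $\ell$ has degree $\binom{N+1-r}2+d-t$ and is
proportional to $F$. By Lemma \ref{hull} its degree is at least $d$.
\end{proof}

The zero set of $G(x\wedge v)$ has codimension at least two in $V\times V$. So
Lemma \ref{hull} also gives
\begin{equation}\label{wr}
F\wedge F'\wedge\dots\wedge F^{(N-1)}=w(x,v)\,G(x\wedge v),
\end{equation}
where $w$ is a polynomial of degree $\binom N2-e$ in $v$. If $e=\binom N2$,
then $w=w(x)$ is a form of degree $N(d-N+1)$. This is the situation of
\cite{HS}: the coefficients expressing $F^{(N)}$ through the lower derivatives
are polynomial in $v$. Their poles lie on the fixed curve $w=0$, and we shall
handle the extremal cases by studying this curve.

Call an irreducible curve $\Gamma\subset\bp V$ a {\em flex curve} of $F$ if
$F\wedge F'\wedge F''=0$ at all its points and in all directions. Recall that
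if the forms of $W^*$, restricted to a line, vanish at some point to the orders
$m_0<m_1<\dots$, then $F\wedge\dots\wedge F^{(k-1)}$ vanishes there to the
order $\sum_{i<k}(m_i-i)$.

\begin{lemma}\label{flex}
Let $(F,G)$ be a dual pair and let $\Gamma=\{\gamma=0\}$ be a flex curve of $F$.
\begin{itemize}
\item[(i)] At generic $x\in\Gamma$, the image of $dF_x$ is a fixed subspace
$\Pi\subset W$ of dimension three. All forms in $\Pi^\perp$ are divisible by
$\gamma^3$.
\item[(ii)] If some form in $\Pi^\perp$ is not divisible by $\gamma^4$, then
$F\wedge F'\wedge F''$ vanishes along $\Gamma$ to order exactly one.
\item[(iii)] If $\Gamma$ is a line, then $\dim S(\Gamma)=2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x$ be a generic point of $\Gamma$. The space $\Pi_x=dF_x(V)$ contains
$F(x)\neq0$. If it has dimension one, it is clearly constant along $\Gamma$.
Otherwise $F\wedge F'\ne0$ for generic $v$, so all second derivatives of $F$
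at $x$ lie in $\Pi_x$. Again $\Pi_x=\Pi$ is constant along $\Gamma$.

If $\dim\Pi\le2$, then $\Pi$ is spanned by $F$ and $F'$ at a point where a
generic line meets $\Gamma$. So $\Pi$ lies in all generic hulls, which is
impossible because the values of $G$ span $W^*$. Thus $\dim\Pi=3$. The forms
in $\Pi^\perp$ vanish on $\Gamma$ together with their first and second
derivatives, which proves (i).

In (ii), the vanishing orders on a generic line begin with $0,1,3$. For (iii),
take $v$ tangent to $\Gamma$ and use the injectivity of $dF_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{alg}]
Let $\ell$ be a generic line. We view $S(\ell)^*$ as a space of binary forms of
degree $d$ on $\ell$, without common zeros. To compare the hull of $\ell$ with
those of neighbouring lines, let $Q$ be the span of the forms
$$
x\mapsto\langle g,dF_x(y)\rangle,\qquad g\in S(\ell)^\perp,\quad y\in V,
$$
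on $\ell$. For $\lambda\in\ell^*$, move the line to
$\{x+\varepsilon\lambda(x)y\}$, and extend $g$ to covectors $g_\varepsilon$
annihilating the moving hull. Differentiation at $\varepsilon=0$ gives
$\lambda(x)\langle g,dF_x(y)\rangle=-\langle\dot g,F(x)\rangle$. Hence
\begin{equation}\label{Q}
\ell^*\cdot Q\subset S(\ell)^* .
\end{equation}
If $Q=0$, the same formula shows that $S(\ell)$ is constant, so $S(\ell)=W$.

If $\dim S(\ell)=2$ and $0\ne q\in Q$, then $S(\ell)^*=q\,\ell^*$. So $q$ is
constant and $d=1$. This proves (a).

In (b) we have $Q\ne0$. Suppose that $Q$ contains two independent forms. By
\eqref{Q} they satisfy a relation with linear coefficients, so they span
$c\,\ell^*$ for some form $c$. Then $S(\ell)^*=c\cdot S^2\ell^*$, so $c$ is
constant and $d=2$. It remains to treat the case $d\ge3$, in which
$Q=\langle q\rangle$ with $\deg q=d-1\ge2$.

At each zero $x$ of $q$ we have $dF_x(V)\subset S(\ell)$. Also, $F(x)$ lies in
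the one-dimensional subspace $(q\,\ell^*)^\perp$ of $S(\ell)$. At a multiple
zero, the derivative of $F$ along $\ell$ lies in this subspace too.

\claim{1}{The image of $f$ is a surface $Y$, and the generic hulls are tangent
planes of $Y$.}

Consider the pairs $(x,\ell)$ with $\ell$ generic and $x$ a zero of $q$. Every
component of this variety has dimension $2m-2$. So either it dominates $\bp V$,
or its closure consists of all pairs with $x$ in some irreducible hypersurface.

Suppose that all components are of the second kind. Then the zeros of $q$ are
the points of $\ell\cap D$ for a fixed hypersurface $D$. If $\deg D\ge2$, there
are components $D_1,D_2$ of $D$, possibly equal, such that $f(x)=f(y)$ for
generic $(x,y)\in D_1\times D_2$. If $D$ is a hyperplane, the zero of $q$ is
multiple, and so $df=0$ along $D$. In both cases $f$ contracts a hypersurface
to a point. This point lies in all generic hulls, contrary to the assumption.

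So some zero $x$ of $q$ is a generic point of $\bp V$, and $f$ has rank at most
two. The image is not a curve, since it would then be the image of one line and
the hull would be constant. Hence $dF_x(V)=S(\ell)$, which proves the claim.

\claim{2}{The map $f$ factors through a linear projection onto $\bp^2$.}

Let $m\ge3$. By Claim 1 the hulls depend on at most two parameters. So a
generic line $\ell$ belongs to an irreducible family of lines of dimension at
least $2m-4$, all with the same hull. They sweep out a variety $H_\ell$ of
dimension $r\le m-1$. The lines through a generic point of $H_\ell$ form a
family of dimension at least $2m-3-r$, and at most $r-1$. Hence $r=m-1$ and
$H_\ell$ is a cone with vertex at each of its generic points, that is, a
hyperplane. Its image lies in a plane section of $Y$, so its closure is the
curve $f(\ell)$.

Two generic lines $\ell,\ell'$ through a generic point $x$ have different hulls,
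and hence different image curves. So $f$ is constant on
$\Lambda_x=H_\ell\cap H_{\ell'}$. This linear space has codimension two and is
tangent to $\ker df_x$, so it depends only on $x$. For generic $x,y$, both
$\Lambda_x$ and $\Lambda_y$ lie in the hyperplane $H_{xy}$. Thus the lines
$\Lambda_x^\perp\subset\bp V^*$ meet pairwise. They are not concurrent, because
the $\Lambda_x$ cover a dense set. So they lie in one plane, and this plane
defines the projection.

\medskip
We may now assume that $m=2$.

\claim{3}{We have $\dim W=4$, and $F$ belongs to a dual pair.}

Let $\xi$ be the equation of $\ell$. The space $S(\ell)^\perp$ consists of the
forms $g\in W^*$ divisible by $\xi$, and $g\mapsto(g/\xi)|_\ell$ maps it to
$Q$. If $\dim W\ge5$, this map has a kernel. So $W^*$ contains a form
$\xi^j\rho$ with $j\ge2$ and $\rho|_\ell\ne0$, depending holomorphically on
$\xi$ in some open set. Differentiate it $j-1$ times in a direction
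$\eta\in V^*$. The result lies in $W^*$ and is congruent to
$j!\,\xi\eta^{j-1}\rho$ modulo $\xi^2$. So $\eta^{j-1}\rho|_\ell\in Q$ for all
$\eta$, which contradicts $\dim Q=1$.

Hence $\dim W=4$, and $S(\ell)^\perp$ is spanned by $G(\xi)$ for a reduced map
$G$. Its values span $W^*$, since the hulls have no common vector. By (a), the
generic hulls of $G$ have dimension at least three. They lie in the spaces
$F(x)^\perp$, which proves the claim.

\medskip
By Lemma \ref{gcd}, $d=3$ and $e\le3$. Since $G$ spans $W^*$, we have $e\ge2$.
If $e=2$, then $F$ is dual quadratic.

Let $e=3$. Then $w$ in \eqref{wr} is a cubic form in $x$, and each component of
$w=0$ is a flex curve. By Lemma \ref{flex}, $w=\gamma_0\gamma_1\gamma_2$ with
distinct linear factors, and $\gamma_i^3\in W^*$. If the three lines were
concurrent, the cubes would span a hyperplane in a space of binary cubics. Such
a hyperplane contains two independent multiples of one quadratic form, contrary
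to Lemma \ref{gcd}. So we may take $\gamma_i=x_i$, and
$W^*=\langle x_0^3,x_1^3,x_2^3,u\rangle$. By Lemma \ref{flex}(iii), the
restriction of $u$ to each coordinate line is a combination of the cubes. Hence
we may take $u=x_0x_1x_2$.
\end{proof}

This also completes the proof of Theorem \ref{class}.

\section{Results on proper maps of balls}\label{s3}

We can now state the application to D'Angelo's conjecture.

\begin{theorem}\label{balls}
A rational proper map $\bb^3\to\bb^6$ has degree at most two, and a rational
proper map $\bb^2\to\bb^4$ has degree at most five.
\end{theorem}

The bounds are attained by the well-known maps
$$
(z_1^2,z_2^2,z_3^2,\sqrt2z_1z_2,\sqrt2z_1z_3,\sqrt2z_2z_3),\qquad
(z_1^5,\sqrt5z_1^3z_2,\sqrt5z_1z_2^2,z_2^5).
$$
The first statement will follow directly from Proposition \ref{alg}. For the
second we must exclude the extremal case of Lemma \ref{gcd} for $N=4$.

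\begin{theorem}\label{six}
There is no dual pair with $N=4$ and $d=e=6$.
\end{theorem}

\begin{proof}
Suppose that $(F,G)$ is such a pair. By \eqref{wr},
$$
F\wedge F'\wedge F''\wedge F'''=w(x)\,G(x\wedge v),\qquad\deg w=12 .
$$
The common factor $u$ of the coordinates of $F\wedge F'\wedge F''$ divides $w$,
so it depends only on $x$. Its components are the flex curves of $F$. Likewise,
a common factor of $F\wedge F'$ would depend only on $x$, so there is none by
Lemma \ref{flex}(i).

Put $\delta=\deg u$, and let $\beta$ be the length of the base scheme of $F$,
defined by the five coordinates of $F$. Let $\delta^*$ and $\beta^*$ be the
corresponding numbers for $G$. Each claim below also holds with $F$ and $G$
exchanged.

\claim{1}{$\delta\ge3+\beta^*$.}

Let $\cx\subset\bp V\times\bp V^*$ be the variety of flags, with the hyperplane
classes $a$ and $b$ of the two factors. The relative cotangent bundle of
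$\cx\to\bp V^*$ has class $b-2a$. So $F\wedge\dots\wedge F^{(k-1)}$ is a vector
of sections of the line bundle of class $6ka+\binom k2(b-2a)$. After removing
the common factors $1,1,u,w$ for $k=1,2,3,4$, the classes are
\begin{equation}\label{cl}
6a,\qquad10a+b,\qquad(12-\delta)a+3b,\qquad6b,
\end{equation}
and the zero sets have dimension at most one.

Let $\cx_0\subset\cx$ be the surface of flags whose point lies on a fixed
generic line. It meets these zero sets in finitely many points. It is the
blow-up of $\bp V^*$ at a generic point, and on it $a^2=0$ and $ab=b^2=1$. Let
$\cf_k\subset W\otimes\co_{\cx_0}$ be the saturated subsheaf generically spanned
by $F,\dots,F^{(k-1)}$. Then $-c_1(\cf_k)$ is given by \eqref{cl}.

The five quotients of the filtration
$0\subset\cf_1\subset\dots\subset\cf_4\subset W\otimes\co_{\cx_0}$ are torsion
free of rank one. So they have the form $L_k\otimes I_{Z_k}$, with line bundles
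$L_k$ and finite subschemes $Z_k$. The classes of the $L_k$ are
$$
-6a,\qquad-4a-b,\qquad(\delta-2)a-2b,\qquad(12-\delta)a-3b,\qquad6b .
$$
The last quotient is the image of $G$, so $Z_5$ has length $\beta^*$. The second
Chern character is additive, it vanishes on the trivial bundle, and on
$L\otimes I_Z$ it equals $\frac12L^2-\operatorname{length}Z$. Therefore
$$
2\beta^*\le\sum L_k^2=0+9+(12-4\delta)+(6\delta-63)+36=2\delta-6 .
$$

\claim{2}{The flex curves are $\delta$ distinct lines, and $\delta\le6$.}

For a flex curve $\Gamma=\{\gamma=0\}$, put $A=\Pi^\perp$. This is a
two-dimensional space of forms divisible by $\gamma^3$. By Lemma \ref{gcd},
$\gamma$ is linear and $\gamma^4$ does not divide all forms of $A$. By Lemma
\ref{flex}(ii), $\gamma$ is a simple factor of $u$. The vanishing orders on a
generic line are $0,1,3$ and at least $4$. So $\gamma^2$ divides $w$, and
$\delta\le6$.

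\medskip
By Lemma \ref{flex}(iii), the restrictions of the forms of $W^*$ to a flex line
$\Gamma$ make up a pencil. Choose affine coordinates $(t,z)$ with
$\Gamma=\{z=0\}$, and forms $P_0,P_1\in W^*$ restricting to a basis of this
pencil. Let $R\in W^*\setminus A$ be any form vanishing on $\Gamma$. Then
$R=z\Psi(t)+O(z^2)$, and $\Psi\ne0$ because $R$ does not annihilate $\Pi$.

\claim{3}{The Wronskian $P_0\partial_tP_1-P_1\partial_tP_0$ on $\Gamma$ is a
nonzero constant multiple of $\Psi^2$.}

At generic points of $\Gamma$, the map $g=(P_1/P_0,R/P_0)$ has rank two and
satisfies $dg(v)\wedge d^2g(v,v)=0$. By Lemma \ref{hull},
$d^2g(v,v)=2\lambda(v)\,dg(v)$ for a linear form $\lambda$. On $\Gamma$, put
$\phi=P_1/P_0$ and $\psi=\Psi/P_0$. The $tt$-derivative of the first coordinate
of $g$ and the $tz$-derivative of the second give
$$
\ddot\phi=2\lambda(\partial_t)\dot\phi,\qquad
\dot\psi=\lambda(\partial_t)\psi .
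$$
So $\dot\phi/\psi^2$ is constant, as claimed.

\claim{4}{For two distinct flex lines, $A_1\cap A_2=0$.}

Take coordinates in which a flex line is $\Gamma=\{x_2=0\}$. The line $\xi=0$
meets $\Gamma$ at $x=(\xi_1,-\xi_0,0)$ and contains $v=(\xi_2,0,-\xi_0)$. The
covector $G(\xi)|_\Pi$ annihilates $F(x)$ and $dF_x(v)$. So it is proportional
to
$$
F(x)\wedge dF_x(v)\in\Lambda^2\Pi\cong\Pi^*,
$$
which is a nonzero polynomial map of degree at most one in $\xi_2$. Hence
$G|_\Pi=hG_0$, where $G_0$ is reduced and has degree at most one in $\xi_2$.
Lemma \ref{gcd}, applied to $G$, gives $\deg h\le1$. Regard the vectors of $W$
as sextic forms on $V^*$. We have shown that each element of $\Pi$ is $h$ times
a form of multiplicity at least $5-\deg h$ at the point $[\Gamma]\in\bp V^*$.

Now take two flex lines, with the factors $h_1$ and $h_2$. Let $h$ be their
least common multiple, and put $j=\deg h\le2$. Each element of
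$\Pi_1\cap\Pi_2$ is $h$ times a form of degree $6-j$ which has multiplicity at
least $5-j$ at both points $[\Gamma_i]$. Such a form is divisible by $L^{4-j}$,
where $L$ is the equation of the line through the two points. So all elements
of $\Pi_1\cap\Pi_2$ are divisible by the quartic $hL^{4-j}$. By Lemma
\ref{gcd}, $\dim(\Pi_1\cap\Pi_2)\le1$. Hence $\Pi_1+\Pi_2=W$, which is the
claim.

\claim{5}{Two distinct flex lines meet in a base point $O$ of $F$, and the base
scheme has length at least three at $O$.}

By Claim 4, $M=A_1\oplus A_2$ is a hyperplane in $W^*$. Its elements lie in
$\fm^3$, where $\fm$ is the maximal ideal at $O=\Gamma_1\cap\Gamma_2$. Write
$W^*=M\oplus\langle K\rangle$.

Suppose that $K(O)\ne0$. Then the pencil on $\Gamma_2$ has vanishing orders $0$
and $j\le6$ at $O$, so its Wronskian vanishes there to order $j-1\le5$. The
restrictions of the forms of $A_1$ to $\Gamma_2$ vanish at $O$, so they span at
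most one dimension. Thus $A_1$ contains a nonzero form $R$ divisible by
$\gamma_1^3\gamma_2$. By Claim 4, $R\notin A_2$. The corresponding $\Psi$
vanishes at $O$ to order at least three, and this contradicts Claim 3.

So $K\in\fm$. The base ideal at $O$ is contained in $(K)+\fm^3$, which has
colength at least three. This proves the claim.

\medskip
By Claims 1 and 2, both $F$ and $G$ have at least three flex lines. By Claim 5,
$\beta,\beta^*\ge3$. Applying Claims 1 and 2 again, we get
$$
\delta=\delta^*=6,\qquad\beta=\beta^*=3 .
$$
So $O$ is the only base point of $F$, and all six flex lines pass through it.
Since the length at $O$ is exactly three, $K\notin\fm^2$ and
$M\not\subset\fm^4$.

At least five of the flex lines are transversal to the curve $K=0$ at $O$. On
such a line the pencil has vanishing orders $1$ and $j\ge3$, and the forms of
$M$ vanish to order at least $j$. The Wronskian of the pencil vanishes to order
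$j$, so $j$ is even by Claim 3. Hence $j\ge4$. The cubic Taylor term at $O$ of
each form in $M$ therefore vanishes on five lines, and so it is zero. Thus
$M\subset\fm^4$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{balls}}
Let $F$ be as in \ref{pol}, and let $W$ be the span of its values. This space
contains a negative vector, so the Hermitian form is nondegenerate on it. By
\eqref{orth}, a vector lying in all generic hulls is orthogonal to all values
of $F$, and so it is zero. Also, a proper map has finite fibres, so $f$ has
generic rank $n$.

Let $(n,N)=(3,6)$. The complement $\ell^\perp$ of a line is again a line, and we
may choose $\ell$ so that both are generic. The hulls $S(\ell)$ and
$S(\ell^\perp)$ are orthogonal subspaces of $\bc^7$ of equal dimension, so this
dimension is at most three. Since $f$ has rank three, it does not factor through
a plane. Proposition \ref{alg} gives $d\le2$.

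Let $(n,N)=(2,4)$. By \eqref{orth}, the generic hulls have dimension at most
four. If their dimension is at most three, Proposition \ref{alg} gives $d\le3$.
If it is four, define
$$
G(\xi)=(\,\cdot\,,F(y))\qquad\text{for }\xi=(\,\cdot\,,y).
$$
This is a reduced polynomial map of degree $d$ in $\xi$, and its generic hulls
also have dimension four. By \eqref{orth}, $(F,G)$ is a dual pair with $e=d$.
Lemma \ref{gcd} gives $d\le6$, and Theorem \ref{six} excludes $d=6$. \qed

\subsection{Final remarks}
Lebl proved that for $n\ge2$ every rational proper map $\bb^n\to\bb^N$ of degree
two is equivalent to a monomial map under automorphisms of the balls \cite{Le}.
By Theorem \ref{balls}, every rational proper map $\bb^3\to\bb^6$ is therefore
equivalent to a monomial one. Theorem \ref{six} does not involve the Hermitian
forms, so it also applies to maps between hyperquadrics which give rise to dual
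pairs.

We have not proved D'Angelo's conjecture in general. The Chern class inequality
in the proof of Theorem \ref{six} appears to be useful only for degrees close
to $\binom N2$. The next cases are $(2,5)$ and $(3,7)$. The second of them calls
for an analogue of Proposition \ref{alg} for maps which send lines to space
curves.

\end{document}
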